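\documentclass[11pt]{article}
\title{Birkhoff--Grothendieck Splitting and GAGA\\ on the Quantum Projective Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aq}{\mathcal A_q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
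\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\nb}{\overline\nabla}
\newcommand{\nt}{\widetilde\nabla}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\coh}{coh}

\begin{document}
\maketitle

\begin{abstract}
We classify smooth holomorphic vector bundles on the quantum projective line
and settle the holomorphic splitting conjecture of Aschieri, Khalkhali and
Landi. Every smooth holomorphic bundle, and likewise every bundle with a
continuous connection form, is the direct sum of standard lines and a bundle
of rank zero described by a square matrix. The splitting integers and the
similarity class of the matrix are a complete set of invariants. No filtration
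or smallness hypothesis is needed. The category of these bundles is equivalent,
compatibly with cohomology, to the category of coherent sheaves on $\PP^1$ that
are locally free at one distinguished point. In particular, gauge classes of
holomorphic structures on a canonical line module correspond to similarity
classes of matrices. The conjectured decomposition into rank-one summands thus
exists in every positive rank, but it is not unique. In the polynomial category
the situation is reversed: uniqueness holds and existence fails. There we
construct bundles of every rank $r\geq2$ without proper subbundles, show that
the classification problem is wild, and give a necessary and sufficient
condition for splitting into standard lines.
\end{abstract}

\tableofcontents
\parskip = .75ex

\section{Introduction}
\label{sec:introduction}

By the theorem of Birkhoff and Grothendieck, a holomorphic vector bundle on
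the Riemann sphere is a sum $\cO(k_1)\oplus\cdots\oplus\cO(k_r)$ of line
bundles, and it determines the integers $k_j$ up to order
\cite{Birkhoff,Grothendieck}. By GAGA, bundles given by smooth
$\bar\partial$-operators form the same category as locally free algebraic
sheaves \cite{Serre}. This paper determines what becomes of these two
statements on the quantum projective line, for every $0<q<1$.

We use the framework of Khalkhali, Landi and van Suijlekom (KLvS) \cite{KLvS}.
The coordinate algebra of $\mathrm{SU}_q(2)$ is a sum of line modules $\cL_n$,
$n\in\mathbb Z$, over the algebra $\Aq=\cL_0$ of the standard Podle\'s sphere.
A holomorphic bundle is a finitely generated projective module with a
$\bar\partial$-connection, either over $\Aq$ or over a completion of it. Each
$\cL_n$ has a distinguished connection, and the resulting \emph{standard
lines} are denoted by $\cO_q(k)=\cL_{-k}$.

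Aschieri, Khalkhali and Landi proved that a polynomial holomorphic bundle is a
direct sum of standard lines provided it has a finite filtration with standard
line quotients \cite[Theorem~5.1]{AKL}. For arbitrary bundles they proposed a
holomorphic splitting conjecture \cite[Conjecture~2.10]{AKL}, once in the
polynomial category and once in a smooth category. It has an existence clause
and a uniqueness clause:
\begin{enumerate}[leftmargin=2.8em]
\item[(E)] every holomorphic bundle is a direct sum of modules $\cL_{n_j}$,
each carrying some holomorphic structure;
\item[(U)] these rank-one summands are unique up to order and isomorphism.
\end{enumerate}
Nonstandard summands have to be allowed. Answering a question of KLvS,
Graveman, La Rue, MacArthur, Pesin and Wei found infinitely many inequivalent
structures on each $\cL_n$, even for a completed gauge group \cite{Graveman}.
Biswas, Guin and Kumar then expressed gauge equivalence of line structures as
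a fixed-point problem \cite{BGK}. To our knowledge, no classification was
available even in rank one.

Our main result removes the filtration hypothesis in the smooth category. It
also holds in every class of finite regularity, down to continuous connection
forms. Every holomorphic bundle of rank $r$ has a decomposition
\begin{equation}
  \cE\simeq\cO_q(k_1)\oplus\cdots\oplus\cO_q(k_r)\oplus\cN_J,
  \qquad k_1\geq\cdots\geq k_r,\quad J\in M_d(\CC),\quad d\geq0,
  \label{eq:intro-splitting}
\end{equation}
and the integers $k_j$ together with the similarity class of $J$ form a
complete set of invariants (Theorem~\ref{thm:splitting}). The last summand has
no classical counterpart. The completed algebra contains projections of finite
rank, which define nonzero projective modules of rank zero, and $\cN_J$ is the
general holomorphic structure on such a module. It plays the role of a torsion
sheaf supported on the spectrum of $J$. Indeed, we obtain an exact equivalence
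\begin{equation}
  \bigl\{\text{holomorphic bundles on }\mathbb{CP}^1_q\bigr\}
  \simeq
  \bigl\{F\in\coh\PP^1:\ F\text{ is locally free at }\infty\bigr\},
  \label{eq:intro-GAGA}
\end{equation}
which carries Dolbeault cohomology to sheaf cohomology
(Theorem~\ref{thm:GAGA}). Here $\infty$ corresponds to the classical point of
the Podle\'s sphere.

It follows that in the smooth category (E) holds in every positive rank,
with at most one nonstandard summand, whereas (U) is false
(Corollary~\ref{cor:conjecture}). The gauge classes of holomorphic structures
on $\cL_n$ are in bijection with the similarity classes of square matrices of
all sizes (Corollary~\ref{cor:lines}). The matrix $J$ can be read off from the
eigenvectors of an explicit operator on $\ell^2$, and every bundle of positive
rank is isomorphic to one with a polynomial connection
(Section~\ref{subsec:J}). The smooth algebra is left unspecified in
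\cite{AKL}. We take the common domain of the powers of the Dolbeault operator,
and show in Proposition~\ref{prop:smooth} that this choice is forced once the
total space $\mathrm{SU}_q(2)$ is completed as well.

For polynomial gauges, (U) is true and (E) is false. With $B_0=cc^*$ and
$B_+=ca^*$ two of the usual generators of $\Aq$, the connection
\begin{equation}
  \nb(f,g)=\bigl(\bar\partial f+gB_0\,\bar\partial B_+,\
                 \bar\partial g+f\,\bar\partial B_+\bigr)
  \label{eq:intro-counterexample}
\end{equation}
on $\Aq^{\oplus2}$ has no invariant submodule of rank one. Similar connections
exist on every sum of at least two line modules (Theorem~\ref{thm:simple}).
Moreover, classifying polynomial bundles includes classifying pairs of
matrices up to simultaneous similarity (Theorem~\ref{thm:wild}). On the
positive side, a polynomial bundle splits into standard lines if and only if
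its iterated Dolbeault operator is locally nilpotent
(Theorem~\ref{thm:criterion}). This criterion contains the splitting theorem
of \cite{AKL}.

The analytic ingredient of \eqref{eq:intro-splitting} is a $C^*$-norm estimate
for the Dolbeault operator of $\cO_q(N)$ that is uniform in $N\geq0$. After a
sufficiently positive twist, any connection is a small perturbation of a
standard one, and a contraction argument yields a holomorphic frame at the
classical point. The cokernel of this frame has rank zero and is described by
linear algebra. Twisting in order to make a perturbation small is also the
starting point of Polishchuk's classification on noncommutative tori
\cite{Polishchuk}, and contraction arguments for small connection forms appear
in \cite{BGK} and \cite[Section~6.5]{AKL}. The passage to sheaves uses the
Dolbeault differential graded category and its Beilinson object, which we take
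from \cite[Section~4]{AKL}.

Section~\ref{sec:framework} fixes the calculus and the regularity classes, and
Section~\ref{sec:estimate} proves the uniform estimate.
Section~\ref{sec:rank-zero} recalls the Beilinson equivalence and describes
the bundles of rank zero. The classification is proved in
Section~\ref{sec:completed}. Section~\ref{sec:polynomial} treats the
polynomial category. Modules are left modules, elements of direct sums are
rows, and matrices act on the right.

\section{The Dolbeault operator and its regularity classes}
\label{sec:framework}

We first collect the facts about the KLvS calculus that will be used. Except
where another source is given, they can be found in
\cite[Sections~3 and~4]{KLvS} and \cite[Chapter~4]{KS}.

\subsection{The polynomial calculus}

The $*$-algebra $\cP=\mathcal A(\mathrm{SU}_q(2))$ has generators $a,c$ and
relations
\[
  ac=qca,\qquad ac^*=qc^*a,\qquad cc^*=c^*c,\qquad
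  a^*a+c^*c=aa^*+q^2cc^*=1 .
\]
It is a domain, with counit $\varepsilon(a)=1$, $\varepsilon(c)=0$. We write
$t=cc^*$. Giving $a,c$ degree $-1$ and $a^*,c^*$ degree $1$ defines the
grading $\cP=\bigoplus_n\cL_n$, and $\cL_m\cL_n=\cL_{m+n}$. The algebra
$\Aq=\cL_0$ is noetherian \cite[Section~4.5]{AKL}.

Put $c^{[m]}=c^m$ for $m\geq0$ and $c^{[m]}=(c^*)^{-m}$ for $m<0$. Using the
relations, any word of degree $n$ can be rewritten, without increasing its
length, as a linear combination of the words
\begin{equation}
  w_{ij}=(a^*)^i\,c^{[i-j-n]}\,a^j,\qquad i,j\geq0 .
  \label{eq:words}
\end{equation}

\paragraph{The operator $D$.}
The standard connection on $\cL_n$ is
$f\mapsto q^{2-n}\omega_-(X_-\triangleright f)$, where $X_-=q^{-1/2}FK$ lies
in $\mathcal U_q(\mathfrak{su}(2))$. We identify $\cL_{-2}$ with
$\Omega^{0,1}(\Aq)$ by $g\mapsto q(1-q^2)^{-1}\omega_-g$. The standard
connection then becomes
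\[
  D:\cL_n\longrightarrow\cL_{n-2},\qquad
  Df=(1-q^2)q^{1-n}X_-\triangleright f .
\]
The operator $D$ is determined by
\begin{equation}
  \begin{gathered}
  D(fg)=(Df)g+q^{-n}f\,Dg\qquad(f\in\cL_n),\\
  Da=Dc=0,\qquad Da^*=(1-q^2)c,\qquad Dc^*=(q-q^{-1})a .
  \end{gathered}
  \label{eq:Leibniz}
\end{equation}
There are no $(0,2)$-forms, so flatness imposes no condition on a connection.

\paragraph{The Peter--Weyl decomposition.}
Let $h$ be the Haar state, which is faithful on $C(\mathrm{SU}_q(2))$, and put
$\|f\|_2=h(f^*f)^{1/2}$ and $[x]=(q^{-x}-q^x)/(q^{-1}-q)$. The unitary matrix
coefficients $u^l_{ij}$ of spin $l$ are mutually orthogonal and satisfy
\begin{equation}
  \Delta u^l_{ij}=\sum_mu^l_{im}\otimes u^l_{mj},\qquad
  \|u^l_{ij}\|\leq1,\qquad \|u^l_{ij}\|_2^2=\frac{q^{-2i}}{[2l+1]} .
  \label{eq:PW}
\end{equation}
One also has $h(fg^*)=0$ when $f$ and $g$ have different spins. The module
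$\cL_n$ is the sum of the spaces
$\cL_{n,l}=\operatorname{span}\{u^l_{i,n/2}:-l\leq i\leq l\}$ over
$l\in|n|/2+\mathbb N_0$. The operator $D$ preserves the spin, and
\begin{equation}
  \|Df\|_2=(1-q^2)q^{(1-n)/2}
   \bigl([l+\tfrac n2]\,[l-\tfrac n2+1]\bigr)^{1/2}\|f\|_2,
  \qquad f\in\cL_{n,l}.
  \label{eq:singular-values}
\end{equation}
Thus $D$ vanishes on $\cL_{n,l}$ if $l=-n/2$, and otherwise maps it
bijectively onto $\cL_{n-2,l}$. In particular $D$ is locally nilpotent, its
kernel is the algebra generated by $a$ and $c$, and the cohomology of
$D:\cL_n\to\cL_{n-2}$ has dimensions
\begin{equation}
  \dim H^0(\cL_n)=\max\{1-n,0\},\qquad \dim H^1(\cL_n)=\max\{n-1,0\}.
  \label{eq:line-cohomology}
\end{equation}

\subsection{A matrix form of the Dolbeault operator}

Let $\Gamma_n$ be the closure of $\cL_n$ in $C(\mathrm{SU}_q(2))$. Set
\[
  s_j=\sqrt{1-q^{2j}},\qquad \gamma=\prod_{j\geq1}s_j\in(0,1).
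\]
On $\ell^2$, with basis $(e_j)_{j\geq0}$, define a representation $\pi$ of
$C(\mathrm{SU}_q(2))$ and an infinite matrix $Z$ by
\[
  \pi(a)e_j=s_je_{j-1},\qquad \pi(c)e_j=q^je_j,\qquad
  Ze_j=q^{1-j}s_je_{j-1}.
\]
Thus $\pi(a)=\pi(c)Z$. The representation maps $\Gamma_0$ isomorphically onto
the unitization of the compact operators, with $\varepsilon$ as the quotient
character \cite{Podles}. Since $f^*f\in\Gamma_0$ for $f\in\Gamma_n$, it is
isometric on every $\Gamma_n$. As $\pi(c)$ is compact,
\begin{equation}
  \pi\bigl(f-\varepsilon(f)a^N\bigr)\ \text{ is compact for }
  f\in\Gamma_{-N},\ N\geq0 .
  \label{eq:symbol}
\end{equation}

\begin{lemma}
\label{lem:commutator}
For $f\in\cL_n$ one has the identity of infinite matrices
\begin{equation}
  \pi(Df)=Z\pi(f)-q^{-n}\pi(f)Z .
  \label{eq:commutator}
\end{equation}
The operator $D$ is closable from $\Gamma_n$ to $\Gamma_{n-2}$, and its
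closure satisfies \eqref{eq:Leibniz} and \eqref{eq:commutator}.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:commutator} obey the Leibniz rule in
\eqref{eq:Leibniz}, so it suffices to consider generators. The right side
vanishes for $f=a$ and $f=c$. It sends $e_j$ to
$q^{-j}(s_{j+1}^2-s_j^2)e_j=(1-q^2)q^je_j$ for $f=a^*$, and to
$(q-q^{-1})s_je_{j-1}$ for $f=c^*$, as required. Each matrix entry of the
right side depends continuously on $f\in\Gamma_n$, and $\pi$ is injective on
$\Gamma_{n-2}$. This proves closability. Both identities pass to limits in the
graph norm.
\end{proof}

Formulas of this kind for the derivatives of matrix units are due to Aguilar
and Kaad \cite{AK}. From now on $D$ also denotes the closure.

\subsection{Holomorphic bundles of a given regularity}

Define
\[
  \cL_n^{(0)}=\Gamma_n,\qquad
  \cL_n^{(\rho+1)}=\{f\in\Gamma_n\cap\Dom D:\ Df\in\cL_{n-2}^{(\rho)}\},
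  \qquad \cL_n^{(\infty)}=\bigcap_\rho\cL_n^{(\rho)},
\]
and $\cL_n^{(\mathrm{pol})}=\cL_n$. By \eqref{eq:Leibniz}, products of
elements of class $\rho$ are of class $\rho$. In particular
$\Aq^{(\rho)}=\cL_0^{(\rho)}$ is an algebra. We call
$\rho\in\{1,2,\ldots,\infty\}$ a \emph{completed class}, and we read $\rho-1$
as $\rho$ when $\rho$ is $\infty$ or $\mathrm{pol}$.

\begin{definition}[Bundles of class $\rho$]
Let $\rho$ be a completed class or $\mathrm{pol}$. A holomorphic bundle of
class $\rho$ is a finitely generated projective $\Aq^{(\rho)}$-module $\cE$
with a linear map
\[
  \nb:\cE\longrightarrow\cL_{-2}^{(\rho-1)}\otimes_{\Aq^{(\rho)}}\cE,\qquad
  \nb(f\xi)=Df\otimes\xi+f\,\nb\xi .
\]
Holomorphic maps are module maps intertwining the connections, and a sequence
is exact if it is exact as a sequence of modules. The spaces $H^0(\cE)$ and
$H^1(\cE)$ are the kernel and cokernel of $\nb$. In a completed class, the
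\emph{rank} of $\cE$ is the dimension of its fibre
$\CC_\varepsilon\otimes_{\Aq^{(\rho)}}\cE$ at the classical point
$\varepsilon$.
\end{definition}

The class $\rho=\infty$ is the smooth category, and $\rho=1$ allows arbitrary
continuous connection forms. Since $1\in\cL_{-n}\cL_n$, the modules
$\cL_n^{(\rho)}$ are finitely generated and projective, the module maps
between them are right multiplications, and
$\cL_{-2}^{(\rho-1)}\otimes\cL_n^{(\rho)}=\cL_{n-2}^{(\rho-1)}$. When the
class is understood, the standard line $(\cL_n^{(\rho)},D)$ is written $\cL_n$
or $\cO_q(-n)$. Every connection on $(\cL_n^{(\rho)})^{\oplus r}$ has the form
\begin{equation}
  \nb_B\,\xi=D\xi+\xi B,\qquad B\in M_r\bigl(\cL_{-2}^{(\rho-1)}\bigr).
  \label{eq:nabla-B}
\end{equation}

\begin{lemma}[Regularity]
\label{lem:regularity}
Let $\rho$ be a completed class.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
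\item If a matrix $f$ over $\cL_n^{(1)}$ satisfies $Df=Bf+fB'$, with $B$ and
$B'$ of class $\rho-1$, then $f$ is of class $\rho$.
\item If $g\in M_r(\Aq^{(\rho)})$ is invertible over $\Gamma_0$, then
$g^{-1}\in M_r(\Aq^{(\rho)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), if $f$ is of class $j<\rho$, then so is $Df$, and hence $f$ is of
class $j+1$. For (ii), choose a polynomial matrix $g'$ such that $x=1-gg'$ has
norm less than one. Since $\|D(x^m)\|\leq m\|x\|^{m-1}\|Dx\|$, the series
$g^{-1}=g'\sum_mx^m$ converges in the graph norm. The identity
$D(g^{-1})=-g^{-1}(Dg)g^{-1}$ then raises the class of $g^{-1}$ as in (i).
\end{proof}

The element $aa^*=1-q^2t$ is invertible in $\Gamma_0$, so
\begin{equation}
  p_0=1-a^*(aa^*)^{-1}a\in\Aq^{(\infty)} .
  \label{eq:p0}
\end{equation}
The operator $\pi(p_0)$ is the orthogonal projection onto $\CC e_0$. Hence
$p_0$ commutes with $c$ and $c^*$, and $tp_0=p_0$, $ap_0=0$. The element
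$(a^*)^ic^{[i-j-n]}p_0a^j$ is mapped by $\pi$ to a nonzero multiple of the
$(i,j)$ matrix unit. Therefore $\pi(\cL_n^{(\infty)})$ contains all matrices
with finitely many nonzero entries.

\subsection{The smooth completion}

The next proposition explains our choice of smooth algebra. It is not needed
for the classification. For $f\in\Gamma_n$, let $f_l$ be the orthogonal
projection of $f$ onto $\cL_{n,l}$. These components determine $f$, and
$(Df)_l=Df_l$ for $f\in\Dom D$. By a \emph{Fr\'echet algebra} we mean one
whose topology is given by submultiplicative seminorms.

\begin{proposition}[Characterizations of smoothness]
\label{prop:smooth}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item An element $f\in\Gamma_n$ lies in $\cL_n^{(\infty)}$ if and only if
$\sum_lR^l\|f_l\|<\infty$ for all $R>0$. Consequently $\Aq^{(\infty)}$ is a
Fr\'echet completion of $\Aq$, and $\bigoplus_n\cL_n^{(\infty)}$ is stable
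under the involution and both actions of $\mathcal U_q(\mathfrak{su}(2))$.
\item Let $\cB\supset\cP$ be a Fr\'echet algebra, continuously embedded in
$C(\mathrm{SU}_q(2))$, for whose topology $X_-\triangleright$ is continuous on
$\cP$. Then the closure of $\cL_n$ in $\cB$ is $\cL_n^{(\infty)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:PW} there is a constant $C$ with
$\|f_l\|_2\leq\|f_l\|\leq C^{l+1}\|f_l\|_2$. By
\eqref{eq:singular-values}, for fixed $m$ and large $l$ the number
$\|D^mf_l\|_2$ is comparable to $q^{-ml}\|f_l\|_2$. If $f$ is smooth, this
number is at most $\|D^mf\|$, which gives the decay. Conversely, the decay
makes $\sum_lD^mf_l$ converge in norm for every $m$. The involution and the
generators of $\mathcal U_q(\mathfrak{su}(2))$ preserve the spin, and their
norms on $\cL_{n,l}$ grow at most exponentially in $l$.

(ii) The closure is contained in $\cL_n^{(\infty)}$ by continuity. Conversely,
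write $f\in\cL_{n,l}$ as $\sum\lambda_{ij}w_{ij}$, using words
\eqref{eq:words} of length at most $2l$. The entries of $\pi(w_{ij})$ have
modulus at most one and occupy the positions $(i+m,j+m)$ with $m\geq0$. The
$(i,j)$ entry is at least $\gamma^2$. Hence
\[
  |\lambda_{ij}|\leq
  \gamma^{-2}\Bigl(\|f\|+\sum_{m\geq1}|\lambda_{i-m,j-m}|\Bigr),
  \qquad\text{so}\qquad
  |\lambda_{ij}|\leq(1+\gamma^{-2})^{2l+1}\|f\| .
\]
Every submultiplicative seminorm $p$ therefore satisfies
$p(f)\leq C_p^{\,l+1}\|f\|$ on $\cL_{n,l}$. By (i), the Peter--Weyl series of
a smooth element converges in $\cB$.
\end{proof}

\section{A uniform estimate for the standard lines}
\label{sec:estimate}

For $N\geq0$ put $\cL'_{-N}=\bigoplus_{l>N/2}\cL_{-N,l}$. This is the
orthogonal complement of the holomorphic sections of $\cO_q(N)$, and $D$ maps
it bijectively onto $\cL_{-N-2}$. We need a bound for the inverse in the
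$C^*$-norm. The case $N=0$ is closely related to the quantum integral of
Aguilar and Kaad \cite{AK}. We transport an estimate from the counit to the
whole sphere by slice maps, a device familiar from quantum metric geometry
\cite{AKK}.

\begin{theorem}[Uniform Poincar\'e inequality]
\label{thm:Poincare}
Let $\kappa=\gamma^{-1}(1-q)^{-1}$. For all $N\geq0$ and $f\in\cL'_{-N}$,
\[
  \|f\|\leq\kappa\,\|Df\| .
\]
Consequently there are linear maps $G_N:\Gamma_{-N-2}\to\cL_{-N}^{(1)}$ with
$DG_Ng=g$ and $\|G_Ng\|\leq\kappa\|g\|$.
\end{theorem}

\begin{proof}
We first estimate $\varepsilon(f)$. Set
\[
  \alpha_j=\pi(a^N)_{j,j+N}=s_{j+1}\cdots s_{j+N}\in[\gamma,1],
  \qquad r_j=\alpha_j^{-1}\,\pi(f)_{j,j+N}.
\]
By \eqref{eq:symbol}, $r_j\to\varepsilon(f)$. Formula \eqref{eq:commutator}
gives
\begin{align*}
  \pi(Df)_{j,j+N+1}
  &=q^{-j}s_{j+1}\alpha_{j+1}r_{j+1}
    -q^N\alpha_jr_j\,q^{-j-N}s_{j+N+1}\\
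  &=q^{-j}s_{j+1}\cdots s_{j+N+1}\,(r_{j+1}-r_j).
\end{align*}
Thus $|r_{j+1}-r_j|\leq\gamma^{-1}q^j\|Df\|$, and summation yields
\begin{equation}
  |\varepsilon(f)-r_j|\leq\kappa\|Df\|\qquad(j\geq0).
  \label{eq:telescoping}
\end{equation}
On $\Aq$ the Haar state is $h(g)=(1-q^2)\sum_jq^{2j}\pi(g)_{jj}$. Since $a^N$
has spin $N/2$, while $f$ has no component of that spin,
\[
  0=h\bigl(f(a^*)^N\bigr)=(1-q^2)\sum_{j\geq0}q^{2j}\alpha_j^2\,r_j .
\]
So an average of the $r_j$ with positive weights vanishes. Averaging
\eqref{eq:telescoping} gives $|\varepsilon(f)|\leq\kappa\|Df\|$.

Now let $\psi$ be a linear functional of norm one on $C(\mathrm{SU}_q(2))$,
and put $g_\psi=(\psi\otimes\mathrm{id})\Delta g$. The map $g\mapsto g_\psi$
is a contraction. It preserves each $\cL_{n,l}$ by \eqref{eq:PW}, and it
commutes with the left action of $X_-$ by coassociativity. Hence
$f_\psi\in\cL'_{-N}$ and $Df_\psi=(Df)_\psi$, so that
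\[
  |\psi(f)|=|\varepsilon(f_\psi)|\leq\kappa\|(Df)_\psi\|\leq\kappa\|Df\| .
\]
Taking the supremum over $\psi$ proves the inequality. We define $G_N$ as the
continuous extension of the inverse of $D:\cL'_{-N}\to\cL_{-N-2}$. It takes
values in $\Dom D$ because $D$ is closed.
\end{proof}

\begin{corollary}[Cohomology of the standard lines]
\label{cor:line-cohomology}
For every completed class $\rho$ and every $n$, the inclusion of the complex
$\cL_n\to\cL_{n-2}$ into $\cL_n^{(\rho)}\to\cL_{n-2}^{(\rho-1)}$ is a
quasi-isomorphism. Thus \eqref{eq:line-cohomology} holds in every class.
\end{corollary}

\begin{proof}
Let $n=-N\leq0$. If $Df=0$, then $f_l=0$ for $l>N/2$, so $f$ is polynomial. If
$g$ is of class $\rho-1$, then $G_Ng$ is of class $\rho$, so $D$ is onto. This
proves the assertion for $n\leq0$. For the remaining degrees we use the
quantum Euler sequences \cite[Section~3.2]{AKL}
\begin{equation}
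  0\longrightarrow\cL_{n+1}\xrightarrow{\ \eta\mapsto(-q\eta c,\,\eta a)\ }
  \cL_n^{\oplus2}\xrightarrow{\ (f,g)\mapsto fa+gc\ }\cL_{n-1}
  \longrightarrow0 .
  \label{eq:Euler}
\end{equation}
Their maps commute with $D$. They are exact in every class, including class
$0$, because right multiplication by the unitary
$\bigl(\begin{smallmatrix}a&-qc^*\\c&a^*\end{smallmatrix}\bigr)$ identifies
the middle term with $\cL_{n-1}\oplus\cL_{n+1}$ and the two maps with the
inclusion and the projection. The five lemma and induction on $n$ finish the
proof.
\end{proof}

\begin{remark}[Comparison of gauge groups]
\label{rem:gauge}
In \cite{Graveman}, the gauge equation for an invertible $g\in\Gamma_0$ is
imposed using the $L^2$-closure of $\bar\partial$. It says that the
$L^2$-derivative of $g$ is a certain element $g'\in\Gamma_{-2}$. Comparing
components shows that $g-G_0g'$ is constant, so $g\in\Aq^{(1)}$. By
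Lemma~\ref{lem:regularity}, two polynomial connections on $\cL_n$ are
therefore equivalent in the sense of \cite{Graveman} exactly when they are
isomorphic in one, and hence in every, completed class.
\end{remark}

\section{The Beilinson equivalence and bundles of rank zero}
\label{sec:rank-zero}

\subsection{The Dolbeault differential graded category}

Here $\rho$ may be completed or polynomial. As in \cite[Section~4.2]{AKL}, the
bundles of class $\rho$ form a differential graded category whose morphism
complexes, in degrees $0$ and $1$, are
\[
  \Hom_{\Aq^{(\rho)}}(\cE,\cF)\longrightarrow
  \Hom_{\Aq^{(\rho)}}\bigl(\cE,\cL_{-2}^{(\rho-1)}\otimes\cF\bigr),\qquad
  \phi\longmapsto\nb_{\cF}\,\phi-(1\otimes\phi)\nb_{\cE}.
\]
Their cohomology groups are denoted by $\Ext^j_{\bar\partial}(\cE,\cF)$, and
$\Ext^0_{\bar\partial}=\Hom_{\mathrm{hol}}$ consists of the holomorphic maps.
Let $\Perf^{(\rho)}_{\bar\partial}$ be the idempotent completion of the
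homotopy category of the pretriangulated hull. In this triangulated category
$\Hom(\cE,\cF[j])=\Ext^j_{\bar\partial}(\cE,\cF)$, so the bundles form a full
subcategory. On right multiplication by $u$, viewed as a map $\cL_m\to\cL_n$,
the differential is $u\mapsto q^{-m}Du$. Hence
\begin{equation}
  \Ext^j_{\bar\partial}(\cL_m,\cL_n)\simeq H^j(\cL_{n-m}).
  \label{eq:Ext-lines}
\end{equation}

A sequence $\cE'\to\cE\to\cE''$ of bundles is short exact if and only if it
extends to a distinguished triangle. Indeed, a short exact sequence splits as
a sequence of modules. It is therefore given by a triangular connection on
$\cE'\oplus\cE''$ with an off-diagonal entry $\beta$ of degree one, and this
bundle is the shifted cone of $\beta$. Every class in
$\Ext^1_{\bar\partial}(\cE'',\cE')$ arises in this way, and a distinguished
triangle is determined up to isomorphism by its connecting morphism.

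We use two standard results. First, let $T$ be an object of an
idempotent-complete triangulated category with a differential graded
enhancement, and let $\thick(T)$ be the subcategory it generates under shifts,
cones and direct summands. If $\Hom(T,T[j])=0$ for $j\neq0$, then
$\mathbf R\!\Hom(T,-)$ is an equivalence from $\thick(T)$ to the perfect
complexes of right $\End(T)$-modules \cite{Keller}. Second,
$\cO\oplus\cO(-1)$ is such an object and generates $D^b(\coh\PP^1)$
\cite{Beilinson}. We also recall that every object of $D^b(\coh\PP^1)$ is, in
a unique way, a sum of shifts of the sheaves $\cO(k)$ and
$\cO/\mathfrak m_x^d$.

Write $x_0,x_1$ for the homogeneous coordinates of $\PP^1$, and put
$\lambda=[\lambda:1]$ and $\infty=[1:0]$. Let $\cT=\cL_0\oplus\cL_1$. For
$\rho=\mathrm{pol}$, the following is the equivalence of
\cite[Section~4.3]{AKL} composed with Beilinson's.

\begin{proposition}[The Beilinson equivalence]
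\label{prop:Beilinson}
The category $\thick(\cT)$ contains all standard lines. There is a triangle
equivalence
\[
  \Phi:\thick(\cT)\longrightarrow D^b(\coh\PP^1)
\]
such that $\Phi(\cO_q(k))\simeq\cO(k)$ for all $k$, and such that the right
multiplications $\cL_1\to\cL_0$ by $a$ and $c$ correspond to $x_0$ and $x_1$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:Euler} by induction in both
directions. By \eqref{eq:Ext-lines} and Corollary~\ref{cor:line-cohomology},
$\Ext^1_{\bar\partial}(\cT,\cT)=0$, and $a\mapsto x_0$, $c\mapsto x_1$ defines
an isomorphism $\End(\cT)\simeq\End(\cO\oplus\cO(-1))$. The two quoted results
give $\Phi$, with $\Phi(\cL_0)=\cO$ and $\Phi(\cL_1)=\cO(-1)$.

The object $\cL_n$ has endomorphism algebra $\CC$ and no self-extensions, so
$\Phi(\cL_n)\simeq\cO(k)[s]$ for some integers $k,s$. The Euler
characteristics of $\mathbf R\!\Hom(\cL_0,\cL_n)$ and
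$\mathbf R\!\Hom(\cL_1,\cL_n)$ give
\[
  (-1)^s(k+1)=1-n,\qquad(-1)^s(k+2)=2-n .
\]
Hence $s$ is even and $k=-n$. At least one of the two complexes has nonzero
cohomology. This lies in degrees $0,1$, and also in degrees $-s,1-s$. Thus
$s=0$.
\end{proof}

\subsection{Holomorphic bundles of rank zero}

From here until the end of Section~\ref{sec:completed}, $\rho$ is a completed
class. The module $\cN=\Aq^{(\rho)}p_0$ is projective of rank zero, and
$\cL_{-2}^{(\rho-1)}\otimes\cN=\cL_{-2}^{(\rho-1)}p_0$. For $J\in M_d(\CC)$ we
define
\begin{equation}
  \cN_J=(\cN^{\oplus d},\nb),\qquad \nb\xi=(D\xi)p_0-\xi c^2J .
  \label{eq:NJ}
\end{equation}

\begin{proposition}[Classification in rank zero]
\label{prop:rank-zero}
Every holomorphic bundle of rank zero is isomorphic to some $\cN_J$. The
holomorphic maps $\cN_J\to\cN_{J'}$ are the right multiplications by complex
matrices $g$ with $Jg=gJ'$.
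\end{proposition}

\begin{proof}
The underlying module is the image of an idempotent matrix $e$ over
$\Aq^{(\rho)}$ with $\varepsilon(e)=0$. Then $\pi(e)$ is a compact idempotent,
so it has finite rank $d$. Put $e'=p_0I_d$. There are finite-rank matrices
$x=exe'$ and $y=e'ye$ over $\Gamma_0$ with $xy=e$ and $yx=e'$. Approximate
them by matrices $x'=ex'e'$ and $y'=e'y'e$ over $\Aq^{(\rho)}$. For a close
approximation, Lemma~\ref{lem:regularity} shows that $x'y'+1-e$ and
$y'x'+1-e'$ are invertible over $\Aq^{(\rho)}$. Hence $x'$ identifies the
module with $\cN^{\oplus d}$.

Two connections on $\cN^{\oplus d}$ differ by a matrix over
$p_0\cL_{-2}^{(\rho-1)}p_0$. This space equals $\CC c^2p_0$, because $\pi$ is
injective on $\Gamma_{-2}$. So every connection has the form \eqref{eq:NJ}.
Likewise, module maps are matrices over $p_0\Aq^{(\rho)}p_0=\CC p_0$, and the
condition $Jg=gJ'$ follows from \eqref{eq:NJ}.
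\end{proof}

\begin{proposition}[Rank-zero bundles as torsion sheaves]
\label{prop:torsion}
For every $\lambda\in\CC$, right multiplication by $a-\lambda c$ gives an
exact sequence of holomorphic bundles
\begin{equation}
  0\longrightarrow\cL_1\longrightarrow\cL_0\longrightarrow\cN_\lambda
  \longrightarrow0 .
  \label{eq:point-resolution}
\end{equation}
Every $\cN_J$ lies in $\thick(\cT)$. If $J$ is a Jordan block of size $d$ with
eigenvalue $\lambda$, then $\Phi(\cN_J)\simeq\cO/\mathfrak m_\lambda^d$.
\end{proposition}

\begin{proof}
Put $u=a-\lambda c$. The operator $\pi(u)=\pi(c)(Z-\lambda)$ is a compact
perturbation of the backward shift, so it has index one. Its kernel has
dimension at most one, since $Zv=\lambda v$ determines $v$ from $v_0$. Thus
$\pi(u)$ is onto, with a one-dimensional kernel. It follows that $uu^*$ is
invertible in $\Gamma_0$, hence in $\Aq^{(\rho)}$. Right multiplication by $u$
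is therefore a split injection of modules, and it is holomorphic because
$Du=0$. Its cokernel is given by the idempotent $1-u^*(uu^*)^{-1}u$, whose
image under $\pi$ has rank one. By the preceding proof, the cokernel with its
quotient connection is $\cN_\mu$ for some $\mu\in\CC$.

The image $\xi\in\cN_\mu$ of $1\in\cL_0$ is nonzero and satisfies $\nb\xi=0$
and $u\xi=0$. Put $v=\pi(\xi)e_0\neq0$. By \eqref{eq:commutator} and $Ze_0=0$,
the first equation reads $Zv=\mu v$. The second reads $Zv=\lambda v$. Hence
$\mu=\lambda$.

By \eqref{eq:point-resolution}, $\Phi(\cN_\lambda)$ is the cone of
$x_0-\lambda x_1:\cO(-1)\to\cO$, which is $\cO/\mathfrak m_\lambda$. For a
Jordan block $J$, the bundle $\cN_J$ is an iterated extension of $d$ copies of
$\cN_\lambda$, and its endomorphism algebra is local. So $\cN_J$ lies in
$\thick(\cT)$, and its image is an indecomposable sheaf of length $d$
supported at $\lambda$. A general $\cN_J$ is a sum of such bundles.
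\end{proof}

\begin{lemma}[The underlying modules]
\label{lem:modules}
As modules, $\cL_n^{(\rho)}\simeq\cL_{n+1}^{(\rho)}\oplus\cN$. The
$\Gamma_0$-modules $\Gamma_n$ are pairwise nonisomorphic, and hence so are the
modules $\cL_n^{(\rho)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:p0},
$\cL_n^{(\rho)}=\cL_{n+1}^{(\rho)}a\oplus\cL_n^{(\rho)}p_0$. Right
multiplication by $a$ is injective. Right multiplication by $c^{[n]}$ maps the
second summand onto $\cN$, with inverse given by $c^{[-n]}$. Finally, an
isomorphism $\Gamma_m\to\Gamma_n$ with $m>n$ would be right multiplication by
an element $u\in\Gamma_{n-m}$ invertible in $C(\mathrm{SU}_q(2))$. Then
$\varepsilon(u)\neq0$, and by \eqref{eq:symbol} the invertible operator
$\pi(u)$ would have index $m-n\neq0$.
\end{proof}

\section{Decomposition of bundles in the completed categories}
\label{sec:completed}

\subsection{The splitting and comparison theorems}

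The two main results hold for all $\rho\in\{1,2,\ldots,\infty\}$.

\begin{theorem}[Quantum Birkhoff--Grothendieck theorem]
\label{thm:splitting}
Every holomorphic bundle $\cE$ of class $\rho$ and rank $r$ admits a
holomorphic isomorphism
\begin{equation}
  \cE\simeq\cO_q(k_1)\oplus\cdots\oplus\cO_q(k_r)\oplus\cN_J,
  \qquad k_1\geq\cdots\geq k_r,\quad J\in M_d(\CC),\quad d\geq0 .
  \label{eq:splitting}
\end{equation}
Two such sums are isomorphic if and only if they have the same integers $k_j$
and similar matrices $J$.
\end{theorem}

\begin{theorem}[Quantum GAGA]
\label{thm:GAGA}
The object $\cT$ generates $\Perf^{(\rho)}_{\bar\partial}$, so that $\Phi$ is
an equivalence
\[
  \Perf^{(\rho)}_{\bar\partial}\simeq D^b(\coh\PP^1).
\]
It restricts to an equivalence between the holomorphic bundles of class $\rho$
and the coherent sheaves on $\PP^1$ that are locally free at $\infty$. This
restriction preserves and reflects short exact sequences, and
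\[
  \Ext^j_{\bar\partial}(\cE,\cF)\simeq\Ext^j_{\PP^1}(\Phi\cE,\Phi\cF),\qquad
  H^j(\cE)\simeq H^j(\PP^1,\Phi\cE).
\]
\end{theorem}

Both follow from the existence result in the next subsection.

\subsection{Holomorphic frames at the classical point}

\begin{proposition}[Existence of frames]
\label{prop:frames}
Let $\cE=\bigl((\Aq^{(\rho)})^{\oplus r},\nb_B\bigr)$, where
$B\in M_r(\cL_{-2}^{(\rho-1)})$ is arbitrary. For all sufficiently large $N$
there is an exact sequence of holomorphic bundles
\begin{equation}
  0\longrightarrow\cL_N^{\oplus r}\longrightarrow\cE\longrightarrow\cN_{J'}
  \longrightarrow0 ,
  \label{eq:frame-sequence}
\end{equation}
with a complex matrix $J'$ depending on $N$.
\end{proposition}

\begin{proof}
Give matrices the submultiplicative norm $\|S\|=\max_i\sum_j\|S_{ij}\|$, and
let $G_N$ act entrywise. Its norm is still at most $\kappa$. Since $\kappa$ is
independent of $N$, for all large $N$ we have
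\[
  \theta:=\kappa q^N\|B\|\leq\gamma^2/3 .
\]
The map $S\mapsto a^NI_r-q^NG_N(SB)$ is then a contraction of
$M_r(\Gamma_{-N})$. Its fixed point $S$ has entries in $\Dom D$ and satisfies
\begin{equation}
  DS=-q^NSB,\qquad \|S-a^NI_r\|\leq\frac{\theta}{1-\theta}<\gamma^2 .
  \label{eq:frame}
\end{equation}
By Lemma~\ref{lem:regularity}(i), $S$ is of class $\rho$. For
$\eta\in(\cL_N^{(\rho)})^{\oplus r}$, the Leibniz rule gives
\[
  \nb_B(\eta S)=(D\eta)S+\eta\,(q^{-N}DS+SB)=(D\eta)S .
\]
So $\eta\mapsto\eta S$ is a holomorphic map $\cL_N^{\oplus r}\to\cE$.

The operator $\pi(a^N(a^*)^N)$ is diagonal, with entries
$(s_{j+1}\cdots s_{j+N})^2\geq\gamma^2$. By \eqref{eq:frame}, the matrix
$S(a^*)^N$ is therefore invertible over $\Gamma_0$, and by
Lemma~\ref{lem:regularity}(ii) it is invertible over $\Aq^{(\rho)}$. Put
\[
  R=(a^*)^N\bigl(S(a^*)^N\bigr)^{-1}\in M_r(\cL_N^{(\rho)}).
\]
Then $SR=I_r$. Thus our map is a split injection of modules, and its cokernel
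is the projective module given by the idempotent $I_r-RS$. The square complex
matrices $\varepsilon(S)$ and $\varepsilon(R)$ are inverse to each other, so
$\varepsilon(I_r-RS)=0$. The cokernel with its quotient connection is thus a
holomorphic bundle of rank zero, and Proposition~\ref{prop:rank-zero} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:splitting} and~\ref{thm:GAGA}]
Suppose first that the module underlying $\cE$ is free. By
\eqref{eq:frame-sequence} and Proposition~\ref{prop:torsion}, $\cE$ lies in
$\thick(\cT)$, and there is a distinguished triangle
\[
  \cO(-N)^{\oplus r}\longrightarrow\Phi\cE\longrightarrow\Phi(\cN_{J'})
  \longrightarrow\cO(-N)^{\oplus r}[1].
\]
Its third term is a torsion sheaf supported in $\CC=\PP^1\setminus\{\infty\}$.
Hence $\Phi\cE$ is a coherent sheaf, and it is locally free at $\infty$.

In general, choose a projective module $\cE'$ such that $\cE\oplus\cE'$ is
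free of finite rank. Give $\cE'$ any connection, for example the compression
of $D$. Then $\cE$ is a holomorphic direct summand of a bundle with free
underlying module. The conclusions of the previous paragraph pass to direct
summands. In particular, every bundle lies in $\thick(\cT)$, so
$\thick(\cT)=\Perf^{(\rho)}_{\bar\partial}$.

A coherent sheaf that is locally free at $\infty$ is uniquely a sum of sheaves
$\cO(k)$ and $\cO/\mathfrak m_\lambda^d$ with $\lambda\in\CC$. By
Propositions~\ref{prop:Beilinson} and~\ref{prop:torsion}, these are the images
of the standard lines and of the bundles attached to Jordan blocks. This
identifies the essential image. The bundles form a full subcategory of
$\Perf^{(\rho)}_{\bar\partial}$, so an isomorphism between their images comes
from a holomorphic isomorphism. This gives \eqref{eq:splitting} and its
uniqueness; the number of lines is $r$ because $\cN_J$ has rank zero. Finally,
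on both sides the short exact sequences are those that extend to distinguished
triangles, the Ext groups are morphism groups in the triangulated category,
and $H^j(\cE)=\Ext^j_{\bar\partial}(\cL_0,\cE)$.
\end{proof}

\subsection{The splitting conjecture and the line modules}

\begin{corollary}[The splitting conjecture in the completed classes]
\label{cor:conjecture}
Every holomorphic bundle $\cE$ of rank $r\geq1$ is a direct sum of $r-1$
standard lines and one holomorphic structure on a module $\cL_n^{(\rho)}$.
For $r\geq2$, the decomposition of $\cE$ into rank-one summands is unique up
to order and isomorphism if and only if, in \eqref{eq:splitting}, either $d=0$,
or $J$ is similar to a single Jordan block and $k_1=\cdots=k_r$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:modules}, the module underlying $\cO_q(k)\oplus\cN_J$ is
$\cL_{-k-d}^{(\rho)}$. This proves existence. By
Theorem~\ref{thm:splitting}, the decompositions into rank-one summands are
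obtained by distributing the Jordan blocks of $J$ among the $r$ standard
lines. If there are at least two blocks, they can be attached to one line or
to two lines, which changes the number of nonstandard summands. If there is
one block, the result depends exactly on the degree of the line chosen.
\end{proof}

For example,
\begin{equation}
  (\cL_0\oplus\cN_0)\oplus\cL_1\simeq\cL_0\oplus(\cL_1\oplus\cN_0).
  \label{eq:nonunique}
\end{equation}
The underlying line modules are $\cL_{-1},\cL_1$ on the left and
$\cL_0,\cL_0$ on the right. Thus not even the integers $n_j$ in (E) are
determined by the bundle.

\begin{corollary}[Holomorphic structures on a line module]
\label{cor:lines}
The assignment $J\mapsto\cL_{n+d}\oplus\cN_J$, for $J\in M_d(\CC)$, induces a
bijection
\[
  \bigsqcup_{d\geq0}M_d(\CC)/\text{similarity}\ \longrightarrow\
  \bigl\{\text{gauge classes of holomorphic structures on }
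  \cL_n^{(\rho)}\bigr\}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:splitting} with $r=1$. By Lemma~\ref{lem:modules}, the
module underlying $\cL_m\oplus\cN_J$ is $\cL_n^{(\rho)}$ precisely when
$m=n+d$.
\end{proof}

\begin{corollary}[Cohomology and duality]
For $\cE$ as in \eqref{eq:splitting},
\[
  \dim H^0(\cE)=d+\sum_j\max\{k_j+1,0\},\qquad
  \dim H^1(\cE)=\sum_j\max\{-k_j-1,0\},
\]
and $H^1(\cE)^*\simeq\Hom_{\mathrm{hol}}(\cE,\cO_q(-2))$. The bundle $\cE$ is
a sum of standard lines if and only if
$\Hom_{\mathrm{hol}}(\cO_q(m),\cE)=0$ for some $m$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:GAGA} reduces each assertion to the corresponding fact about
coherent sheaves on $\PP^1$.
\end{proof}

\begin{remark}[Other completions of the base]
\label{rem:other}
Clause (U) cannot be rescued by completing only the base in some other way.
Let $\cB\supset\Aq$ be any Fr\'echet algebra, continuously embedded in
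$\Gamma_0$, to which the calculus extends. In $\Aq$ one has
\[
  (ca^*)^m(ac^*)^m=\prod_{i=0}^{m-1}q^{-2i}t\,(1-q^{-2i}t).
\]
In a Banach algebra the left side grows at most exponentially in $m$. At a
nonzero spectral value of $t$, the factors on the right tend to infinity, so
one of them must vanish. Since $\cB$ is a projective limit of Banach algebras,
the spectrum of $t$ in $\cB$ lies in $\{0,1,q^2,q^4,\ldots\}$. Let $\varphi$
be $0$ near $1$ and $(1-z)^{-1}$ near the rest of this set. Holomorphic
functional calculus gives $\varphi(t)\in\cB$, and $1-p_0=\varphi(t)a^*a$.
Consequently
\[
  \cB=\cB\cL_1a\oplus\cB p_0,\qquad \cB\cL_{-1}=\cB a\oplus\cB p_0c .
\]
Together with the last assertion of Lemma~\ref{lem:modules}, this shows that
\eqref{eq:nonunique} is a counterexample to (U) over $\cB$ as well.
\end{remark}

\subsection{Determination of the matrix \texorpdfstring{$J$}{J}}
\label{subsec:J}

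Consider the connection \eqref{eq:nabla-B} on $(\cL_n^{(\rho)})^{\oplus r}$.
The matrix
\[
  T_B=q^{-n}ZI_r-\pi(B)
\]
acts from the right on row vectors. We regard it as an operator in
$(\ell^2)^{\oplus r}$, with domain the rows $v$ for which $vZ$ is square
summable.

\begin{proposition}[Spectral description of $J$]
\label{prop:spectral}
Let $J$ be the matrix associated with $\nb_B$ by
Theorem~\ref{thm:splitting}. For all $\lambda\in\CC$ and $m\geq1$,
\[
  \dim\ker(T_B-\lambda)^m=\dim\ker(J-\lambda)^m .
\]
Thus $J$ is similar to the restriction of $T_B$ to the span of its generalized
eigenvectors. In particular, $\nb_B$ splits into standard lines if and only if
$T_B$ has no eigenvalue.
\end{proposition}

\begin{proof}
Taking the zeroth row of $\pi(g)$ identifies the elements $g\in p_0\Gamma_n$
isometrically with the rows $v\in\ell^2$. If $g\in\Dom D$, then
\eqref{eq:commutator} shows that $Dg$ lies in $p_0\Gamma_{n-2}$ and
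corresponds to $-q^{-n}vZ$. Conversely, if $vZ\in\ell^2$, the truncations of
$v$ give smooth elements converging to $g$ in the graph norm, so
$g\in\Dom D$.

Let $\cE$ denote our bundle and let $J'\in M_m(\CC)$. A module map
$\cN_{J'}\to\cE$ is right multiplication by an $m\times r$ matrix $g$ over
$p_0\cL_n^{(\rho)}$. It is holomorphic if and only if
\[
  Dg+gB+c^2J'g=0 .
\]
By Lemma~\ref{lem:regularity}, every solution in $\Dom D$ is of class $\rho$.
In terms of the corresponding $v_1,\ldots,v_m\in(\ell^2)^{\oplus r}$, the
equation reads $v_iT_B=\sum_jJ'_{ij}v_j$. When $J'$ is the Jordan block with
eigenvalue $\lambda$, its solution space is $\ker(T_B-\lambda)^m$. On the
other hand, Theorem~\ref{thm:GAGA} shows that $\cN_{J'}$ has no nonzero map to
a standard line. Therefore
$\Hom_{\mathrm{hol}}(\cN_{J'},\cE)\simeq
\Hom_{\mathrm{hol}}(\cN_{J'},\cN_J)\simeq\ker(J-\lambda)^m$.
\end{proof}

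\begin{theorem}[Polynomial representatives]
\label{thm:algebraization}
Every holomorphic structure on $\cL_n^{(\rho)}$ is gauge equivalent to $\nb_B$
with
\[
  B=f_0(t)\,c^2+f_1(t)\,ca
\]
for some polynomials $f_0,f_1$. Consequently every holomorphic bundle of class
$\rho$ and positive rank is obtained from a polynomial bundle by extension of
scalars.
\end{theorem}

\begin{proof}
For such a $B$, the matrix $T_B$ is upper bidiagonal. Its entries in the
positions $(j,j)$ and $(j,j+1)$ are
\[
  \delta_j=-q^{2j}f_0(q^{2j}),\qquad
  \beta_j=q^{-j}s_{j+1}\bigl(q^{-n}-q^{2j}f_1(q^{2j})\bigr).
\]
Let $J\in M_d(\CC)$ be in upper Jordan form. By interpolation, choose $f_0$
and $f_1$ so that the first $d$ rows of $T_B$ are $(J\ \,0)$. Adding a
multiple of $\prod_{j<d}(t-q^{2j})$ to $f_1$, and avoiding countably many
values of the multiplier, we can also arrange that $\beta_j\neq0$ for all
$j\geq d$. Then $T_B=J\oplus T'$.

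An eigenvector of $T'$ with eigenvalue $\lambda$ satisfies
$\beta_jv_j=(\lambda-\delta_{j+1})v_{j+1}$ for $j\geq d$. Once a coordinate is
nonzero, so are all later ones. Since $|\beta_j|\to\infty$ and $\delta_j$ is
bounded, $|v_{j+1}/v_j|\to\infty$, which is impossible in $\ell^2$. By
Proposition~\ref{prop:spectral}, the matrix associated with $\nb_B$ is $J$.
Both assertions now follow from Corollaries~\ref{cor:lines}
and~\ref{cor:conjecture}.
\end{proof}

\begin{example}[A continuous family of line structures]
Take $n=0$ and $B=ca-\lambda c^2$. Then $\delta_0=\lambda$, and $\beta_j=0$
only for $j=0$. Hence
$(\Aq^{(\rho)},\nb_B)\simeq\cO_q(-1)\oplus\cN_\lambda$, and these structures
are pairwise inequivalent as $\lambda$ ranges over $\CC$. Since
$Dt=(q^2-1)ca$, the member $\lambda=0$ is the nonstandard structure that
\cite{Graveman} attaches to the function $t/(1-q^2)$.
\end{example}

\section{The polynomial category}
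\label{sec:polynomial}

In this section all modules and maps are polynomial, and rank means generic
rank over the noetherian domain $\Aq$. A nonzero projective module has
positive rank. We shall also use connections on modules that are not
projective.

For a module $\cE$ with connection, put
$\widetilde\cE=\cP\otimes_{\Aq}\cE$, graded by
$\widetilde\cE_n=\cL_n\otimes_{\Aq}\cE$. The functor
$\cE\mapsto\widetilde\cE$ is exact. The tensor-product connections on the
twists $\widetilde\cE_n$ combine into an operator of degree $-2$,
\[
  \nt(f\otimes\xi)=Df\otimes\xi+q^{-n}f\,\nb\xi,\qquad f\in\cL_n ,
\]
which can be iterated. It satisfies
$\nt(f\zeta)=(Df)\zeta+q^{-n}f\,\nt\zeta$ for $f\in\cL_n$ and
$\zeta\in\widetilde\cE$. For a standard line, $(\widetilde\cE,\nt)$ is
$(\cP,D)$ with shifted grading. A nonzero $\zeta\in\widetilde\cE_{-N}$ defines
a nonzero module map
\begin{equation}
  \cL_N\longrightarrow\cE,\qquad\eta\longmapsto\eta\zeta ,
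  \label{eq:section-map}
\end{equation}
and this map is holomorphic if $\nt\zeta=0$.

\subsection{A necessary and sufficient condition for standard splitting}

\begin{theorem}[Nilpotence criterion]
\label{thm:criterion}
For a polynomial holomorphic bundle $\cE$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.3em]
\item $\cE$ is a direct sum of standard lines;
\item $\nt$ is locally nilpotent on $\widetilde\cE$;
\item some power of $\nt$ annihilates a generating set of the module $\cE$.
\end{enumerate}
In particular, the sums of standard lines are closed under extensions,
holomorphic subbundles and holomorphic quotient bundles.
\end{theorem}

Closure under extensions is \cite[Theorem~5.1]{AKL}. Condition (ii) says that
the connection integrates to an action of the quantum Borel subgroup. Modules
equivariant in this sense were identified with objects of a noncommutative
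Proj category by Backelin and Kremnizer \cite{BK}, and the generation step
below parallels their ampleness theorem. For the relation between such
categories and covariant calculi, see also \cite{Stovicek}. We give a direct
proof.

\begin{proof}
Conditions (ii) and (iii) are equivalent by the Leibniz rule and the local
nilpotence of $D$, and (i) implies (ii). Condition (ii) passes to invariant
submodules, quotients and extensions. It remains to deduce (i) from (ii).

We first show that the image of a holomorphic map $\phi:\cF\to\cE$ is a sum of
standard lines whenever $\cF$ is a sum of $s$ standard lines. We use induction
on $s$, and may assume that $\ker\phi\neq0$. By local nilpotence and
\eqref{eq:section-map}, there is a nonzero holomorphic map $i:\cL_m\to\cF$
with $\phi i=0$. On $\PP^1$, the image of $\Phi(i)$ is contained in a line
subbundle of $\Phi\cF$, and the quotient by this subbundle is a sum of $s-1$
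line bundles. By Proposition~\ref{prop:Beilinson}, we obtain an exact sequence
\[
  0\longrightarrow\cL_{m'}\xrightarrow{\ i'\ }\cF\longrightarrow\cF'
  \longrightarrow0
\]
in which $\cF'$ is a sum of $s-1$ standard lines, and $i(\eta)=i'(\eta u)$ for
some $u\neq0$. Embed $\cE$ in a free module. Then $\phi i'$ is right
multiplication by a row $v$ over $\cP$, and $\phi i=0$ gives $uv=0$. Since
$\cP$ is a domain, $v=0$. Thus $\phi$ factors through $\cF'$, and the
induction hypothesis applies.

Now let $\cE'\subset\cE$ be the sum of the images of all holomorphic maps from
standard lines. Since $\Aq$ is noetherian, finitely many images suffice, so
$\cE'$ is a sum of standard lines. Suppose that $\cE/\cE'\neq0$. By (ii), the
module $\widetilde\cE/\widetilde{\cE'}$ contains a homogeneous $\zeta\neq0$
with $\nt\zeta=0$. The elements $a\zeta$ and $c\zeta$ are also annihilated by
$\nt$, and one of them is nonzero because $a^*a+c^*c=1$. We may therefore
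assume that $\zeta$ has degree $-N$ with $N$ as large as we wish. For large
$N$, \eqref{eq:line-cohomology} shows that
$\nt:\widetilde{\cE'}_{-N}\to\widetilde{\cE'}_{-N-2}$ is onto. So $\zeta$ has
a lift to $\widetilde\cE_{-N}$ that is annihilated by $\nt$. The resulting
holomorphic map $\cL_N\to\cE$ does not take values in $\cE'$, a
contradiction.
\end{proof}

\subsection{Bundles without proper subbundles}

For a homogeneous element $f\neq0$ of $\cP$, define its \emph{order} by
\[
  \nu(f)=\max\{m:D^mf\neq0\},
\]
and put $\nu(0)=-\infty$. For elements of the same degree,
$\nu(f+g)\leq\max\{\nu(f),\nu(g)\}$, with equality if the orders differ. By
\eqref{eq:Leibniz}, $D^m(fg)$ is a combination of the products
$(D^jf)(D^{m-j}g)$ with strictly positive coefficients. As $\cP$ is a domain,
\begin{equation}
  \nu(fg)=\nu(f)+\nu(g),\qquad\text{while}\qquad
  \nu(a)=\nu(c)=0,\quad\nu(t)=1 .
  \label{eq:order}
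\end{equation}
The next proof adapts the familiar irreducibility argument for a differential
equation whose slope has denominator equal to its rank.

\begin{theorem}[Failure of polynomial splitting]
\label{thm:simple}
Let $r\geq2$ and $n_1,\ldots,n_r\in\mathbb Z$. The module
$\cE=\cL_{n_1}\oplus\cdots\oplus\cL_{n_r}$ carries a polynomial connection for
which every nonzero invariant submodule has rank $r$. This bundle has no
holomorphic subbundles other than $0$ and $\cE$. In particular, it is
indecomposable.
\end{theorem}

\begin{proof}
Read indices modulo $r$ and choose nonzero $b_i\in\cL_{n_{i+1}-n_i-2}$.
Multiplying $b_r$ by a power of $t$, we can arrange that
$\sum_i\nu(b_i)\equiv1\pmod r$. Define the connection by
$(\nb\xi)_{i+1}=D\xi_{i+1}+\xi_ib_i$. On
$\widetilde\cE_m=\bigoplus_i\cL_{m+n_i}$ we then have
\[
  (\nt\xi)_{i+1}=D\xi_{i+1}+q^{-m}\xi_ib_i .
\]
Put $\mu=r^{-1}\sum_i\nu(b_i)>0$. Choose rational numbers $\mu_i$ with
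$\mu_{i+1}=\mu_i+\mu-\nu(b_i)$, and set
$\nu(\xi)=\max_i\{\nu(\xi_i)+\mu_i\}$ for homogeneous $\xi$. The term
$D\xi$ has order at most $\nu(\xi)-1$, whereas the off-diagonal term has order
exactly $\nu(\xi)+\mu$. Hence, for homogeneous $f\in\cP$,
\[
  \nu(\nt\xi)=\nu(\xi)+\mu,\qquad\nu(f\xi)=\nu(f)+\nu(\xi).
\]

Let $\cF$ be an invariant submodule and $0\neq\xi\in\cF$. The elements
$\xi^{(j)}=(c^*)^{2j}\nt^j\xi$, for $0\leq j<r$, lie in
$\widetilde\cF_0=\cF$. If $0\neq f_j\in\Aq$, then $\nu(f_j\xi^{(j)})$ belongs
to $\nu(\xi)+j/r+\mathbb Z$. These cosets are distinct, so the nonzero terms
of a sum $\sum_jf_j\xi^{(j)}$ cannot cancel. The $\xi^{(j)}$ are therefore
linearly independent, and $\cF$ has rank $r$. If $\cF$ is a subbundle, then
$\cE/\cF$ is projective of rank zero, and so it vanishes.
\end{proof}

Since $D(ca^*)=q(1-q^2)c^2$, the connection \eqref{eq:intro-counterexample} is
the case $r=2$, $n_1=n_2=0$, with $b_1$ and $b_2$ proportional to $c^2$ and
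$tc^2$. For this connection the global projector equation of
\cite[Section~6.5]{AKL} has no polynomial solution of rank one. Rescaling the
$b_i$ gives such examples arbitrarily close to the standard connection.

\begin{proposition}[Polynomial uniqueness]
The category of polynomial holomorphic bundles has finite-dimensional morphism
spaces and satisfies the Krull--Schmidt theorem. In particular, \textup{(U)}
holds for every polynomial bundle that admits a decomposition as in
\textup{(E)}.
\end{proposition}

\begin{proof}
Extension of scalars to $\Aq^{(\infty)}$ is faithful on projective modules and
takes holomorphic maps to holomorphic maps. So the morphism spaces are
finite-dimensional by Theorem~\ref{thm:GAGA}. Holomorphic idempotents split,
and the Krull--Schmidt theorem follows. Bundles of rank one are indecomposable
because nonzero summands have positive rank.
\end{proof}

\subsection{Wildness of the classification problem}

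For $X,Y\in M_r(\CC)$, let $\mathcal W(X,Y)$ be the module $\Aq^{\oplus r}$
with the connection $\nb_B$, where
\[
  B=c^2\,(X+tY+t^2I_r).
\]

\begin{theorem}[Embedding pairs of matrices]
\label{thm:wild}
The holomorphic maps $\mathcal W(X,Y)\to\mathcal W(X',Y')$ are the right
multiplications by complex matrices $g$ with $Xg=gX'$ and $Yg=gY'$. Thus
$\mathcal W$ is a fully faithful exact functor from finite-dimensional modules
over the free algebra on two generators to polynomial holomorphic bundles.
\end{theorem}

\begin{proof}
A matrix $g\neq0$ over $\Aq$ defines a holomorphic map if and only if
\begin{equation}
  Dg=Bg-gB' .
  \label{eq:intertwining}
\end{equation}
Give $\cP$ a second grading, by \emph{weight}, in which $a$ has weight $1$,
$a^*$ has weight $-1$, and $c,c^*$ have weight $0$. The operator $D$ raises
the weight by one, and $B,B'$ have weight zero. By \eqref{eq:intertwining},
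the component of $g$ of highest weight is annihilated by $D$. It is therefore
constant, and the highest weight is zero.

Let $g_m$ be the component of lowest weight $m$, and let $\nu_0$ be the
largest order of its entries. Equation \eqref{eq:intertwining} gives
$Bg_m=g_mB'$. Since $g_mc^2t^2=q^{6m}c^2t^2g_m$, this can be written as
\[
  (1-q^{6m})\,c^2t^2g_m=g_mc^2(X'+tY')-c^2(X+tY)g_m .
\]
By \eqref{eq:order}, the entries on the right have order at most $\nu_0+1$,
while $c^2t^2g_m$ has an entry of order $\nu_0+2$. Hence $m=0$ and $g$ is
constant. Equation \eqref{eq:intertwining} now reduces to $Xg=gX'$ and
$Yg=gY'$.
\end{proof}

Taking for $X$ a nilpotent Jordan block and $Y=0$ gives an indecomposable
bundle of any rank that is an iterated extension of a single nonstandard line.
So the standard quotients in \cite[Theorem~5.1]{AKL} cannot be replaced by
arbitrary line structures.

\subsection{A noncanonical module of rank one}

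Clause (E) also fails in rank one, for a reason unrelated to connections. The
example is of the same kind as the nonfree projective ideals studied by
Stafford \cite{Stafford}.

\begin{proposition}
The left ideal $I=\{f\in\Aq:\pi(f)e_1=0\}$ is finitely generated and
projective of rank one, and it is not isomorphic to any $\cL_n$.
\end{proposition}

\begin{proof}
Consider the words \eqref{eq:words} with $n=0$. The vector $\pi(w_{i0})e_0$ is
a nonzero multiple of $e_i$, and $w_{ij}\in\cL_1a$ for $j\geq1$. Hence the
linear span of the $e_j$ is a cyclic $\Aq$-module generated by $e_0$, and the
annihilator of $e_0$ is $\cL_1a\simeq\cL_1$. The vector $e_1$ is also a
generator, since $\pi(ac^*)e_1$ is a nonzero multiple of $e_0$. Schanuel's
lemma gives $I\oplus\Aq\simeq\cL_1\oplus\Aq$.

Suppose that $I\simeq\cL_n$, so that $I=\cL_nw$ for some $w\in\cL_{-n}$. From
$\cL_2a^2\subset I$ and $1\in\cL_{-2}\cL_2$ we get $a^2=vw$ with
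$v\in\cL_{n-2}$. By \eqref{eq:order}, $v$ and $w$ are polynomials in $a$ and
$c$. They are homogeneous for the weight, because their product is. Hence $w$
is a scalar multiple of $1$, $a$ or $a^2$. As $\pi(w)e_1=0$, only $a^2$ is
possible. Then $I$ annihilates $e_0$, which is false for $t-q^2\in I$.
\end{proof}

\subsection{Scope of the results}

Theorems~\ref{thm:splitting} and~\ref{thm:GAGA} cover the smooth algebra of
Proposition~\ref{prop:smooth} and all classes of finite regularity. For a
Fr\'echet completion of $\Aq$ that does not come from the total space, we have
proved only the failure of uniqueness (Remark~\ref{rem:other}). The
equivalence \eqref{eq:intro-GAGA} takes values in ordinary coherent sheaves
and is an equivalence of exact categories. We have not constructed the local
differential calculi, or the tensor and equivariant refinements, proposed in
\cite[Section~7.10]{AKL}. For polynomial gauges, Theorem~\ref{thm:wild} shows
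that a normal form comparable to \eqref{eq:splitting} would have to solve the
matrix pair problem.

\end{document}
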